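\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EOQ}{\mathrm{EOQ}}
\newcommand{\Per}{\mathrm{JRP}^{\mathrm{per}}}
\newcommand{\Aper}{\mathrm{JRP}^{\mathrm{aper}}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\QC}{\textsc{QuadraticCongruence}}

\title{Small square roots and nearby multiples:\\
A short proof that two-item joint replenishment is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two products bought from one supplier are cheaper to replenish when their
ordering cycles fit together. Schulz and Telha showed that choosing the two
cycles optimally is at least as hard as integer factorization, whether or not
empty joint orders are charged. When they are charged, the same authors
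obtained NP-hardness under randomized reductions, originally assuming
Riemann's hypothesis. We give shorter proofs of these results. Our NP-hardness
reduction is deterministic and unconditional, and it never constructs a large
prime. It confines the second cycle to a narrow window instead of fixing it,
after which the factorization of a sum of two cubes does the work. The same
identity shows that the model without charges for empty orders is NP-complete
as well.
\end{abstract}

\section{Introduction}

Deliveries, production runs, and maintenance visits tend to follow fixed
cycles. Each such activity has a cycle length that suits it best, but
activities that share a setup save money by coinciding. Joint replenishment is
the standard model of this conflict, and it is hard to resolve even for two
activities with integer periods. The purpose of this paper is to give an
elementary explanation of that fact. We begin with the cost of a single item,
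written in the form that all of our proofs use.

\subsection{Economic Order Quantity}

In the economic order quantity (EOQ) model of \citet{Harris}, an item that is
ordered every $q$ units of time costs $\EOQ_{K,H}(q)\equiv K/q+Hq$ per unit of
time, where $K$ is the cost of an order and $H>0$ accounts for storage.
Completing the square gives
\begin{equation}\label{eq:square}
\EOQ_{K,H}(q)=2HR+H\,\frac{(q-R)^2}{q}\qquad\text{if } K=HR^2 .
\end{equation}
Thus an item is a target period $R$ together with a weight $H$ on missing it.

\subsection{Joint Replenishment Problems}

The joint replenishment problem (JRP) adds a cost $K_0$ that the items share;
see \citet{KG} for a survey. We use the two-item formulations of \citet{ST20}.
In both, the periods $q_1,q_2$ are positive integers and the data are written
in binary.

In the \emph{periodic} JRP, the cost $K_0$ is paid at every multiple of a base
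period dividing $q_1$ and $q_2$, even if nothing is ordered then. The best
base period is the greatest common divisor, so one minimizes
\[
\Per(q_1,q_2)\equiv\EOQ_{K_1,H_1}(q_1)+\EOQ_{K_2,H_2}(q_2)
+\frac{K_0}{\gcd(q_1,q_2)} .
\]
In the \emph{aperiodic} JRP, it is paid only when something is ordered. If we
include it in $K_1$ and $K_2$, so that $K_0\le K_1,K_2$, then it is refunded
once whenever the two orders coincide, and one minimizes
\[
\Aper(q_1,q_2)\equiv\EOQ_{K_1,H_1}(q_1)+\EOQ_{K_2,H_2}(q_2)
-\frac{K_0}{\lcm(q_1,q_2)} .
\]
The decision versions ask for a solution of cost at most a given rational $z$.
Both objectives are at least $H_1q_1+H_2q_2$. Hence optimal solutions exist,
and both decision problems belong to NP.

\subsection{Main Results}

\citet{CY} proved that the aperiodic JRP (in the terminology above) is strongly
NP-hard when the number of items is unrestricted. For two items, the following
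theorem is due to \citet{ST11,ST20}.

\begin{theorem}\label{thm:factor}
Integers can be factored in polynomial time if either of the following
problems can be solved in polynomial time:
{\rm (a)} the two-item aperiodic JRP; {\rm (b)} the two-item periodic JRP.
\end{theorem}

\citet{ST20} also proved that, if Riemann's hypothesis holds, the two-item
periodic JRP is NP-hard under randomized reductions. The journal version
\citep{ST24} announces this result without the hypothesis, but still under
randomized reductions. We prove it in a stronger form.

\begin{theorem}\label{thm:per}
The two-item periodic JRP is NP-complete under deterministic polynomial-time
many-one reductions.
\end{theorem}

The argument of \citet{ST20}, which builds on an idea of \citet{Shor}, fixes
$q_2$ at an integer $M$ and asks whether $M$ has a divisor in a given interval.
To control the divisors of $M$, it takes $M$ to be a product of large primes
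whose logarithms approximate the numbers of a padded and rescaled
\textsc{Partition} instance. This calls for a theorem on primes in short
intervals, random sampling with primality tests, and the approximation of real
powers.

None of these is needed if $q_2$ is allowed to move a little. The question
then becomes whether some integer near $N$ has a multiple \emph{near} $R$. For
suitable $N$ and $R$, a one-line identity turns this into the question of
whether a residue has a small square root. The latter is a textbook NP-complete
problem, due to \citet{MA}; \citet{DHKW} used it to show that two-variable
integer polynomial optimization is hard. We include its short reduction from
\textsc{Partition}, so that our proof starts where that of Schulz and Telha
does. The only fact we use about the distribution of primes is that the $n$th
prime is bounded by a polynomial in $n$.

The same identity also applies to the aperiodic model, for which we know of no
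earlier NP-hardness result with two items.

\begin{theorem}\label{thm:aper}
The two-item aperiodic JRP is NP-complete under deterministic polynomial-time
many-one reductions.
\end{theorem}

Theorem~\ref{thm:factor} is a consequence of Theorems~\ref{thm:per}
and~\ref{thm:aper}, but a direct proof takes only a few lines, and we give it
in Section~\ref{sec:factor}. Section~\ref{sec:np}, which can be read
independently, proves Theorem~\ref{thm:per} and then Theorem~\ref{thm:aper}.
We close with some remarks in Section~\ref{sec:end}.

\section{Factoring With Two Items}\label{sec:factor}

We follow the plan of \citet{ST20}: a heavy second item forces $q_2=M$, and
then $\gcd(q_1,M)$ splits $M$. Our coefficients are chosen so that each model
is settled by a single formula.

Let $M\ge3$ be odd, and set $H_2=8M^2$ and $K_2=8M^4$. In either model, write
the objective as $F(q_1,q_2)+\EOQ_{K_2,H_2}(q_2)$, and note that $F\ge0$. By
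\eqref{eq:square}, any $q_2\ne M$ raises the cost of item~2 by at least
$H_2/(M+1)>4M$. Consequently,
\begin{equation}\label{eq:pin}
\text{if $F(q,M)\le4M$ for some $q$, then every optimal solution has $q_2=M$.}
\end{equation}

\subsection{The Reduction For The Aperiodic Model}

\begin{lemma}\label{lem:fa}
Let $K_0=M^2$, $K_1=M^2+M$, and $H_1=4$. If $M$ is composite, then every
minimizer of $\Aper$ satisfies $1<\gcd(q_1,M)<M$.
\end{lemma}

\begin{proof}
With $g=\gcd(q,M)$, we have $\lcm(q,M)=qM/g$, and so
\[
F(q,M)=4M+\frac{(2q-M)^2-M(g-1)}{q}.
\]
The numerator is nonnegative if $g=1$, and also if $g=M$, since then $q\ge M$.
Now write $M=pr$ with $p,r\ge3$. For $q=p(r-1)/2$, the numerator is at most
$p^2-3p(p-1)<0$. The claim follows from \eqref{eq:pin}.
\end{proof}

\subsection{The Reduction For The Periodic Model}

\begin{lemma}\label{lem:fp}
Let $K_0=M-1$ and $K_1=H_1=1$. If $M$ is composite, then every minimizer of
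$\Per$ satisfies $1<\gcd(q_1,M)<M$.
\end{lemma}

\begin{proof}
Let $g=\gcd(q,M)$. As $t+1/t$ increases for $t\ge1$, we have
$F(q,M)\ge g+M/g$, which equals $M+1$ if $g\in\{1,M\}$. If $M=pr$ with
$p,r\ge3$, then $F(p,M)=p+r<M+1$. The claim follows from \eqref{eq:pin}.
\end{proof}

In either model, solving one instance with coefficients of $O(\log M)$ bits
therefore splits $M$ or shows that $M$ is prime. After removing powers of two,
$O(\log M)$ such steps factor any given integer $M$. This proves
Theorem~\ref{thm:factor}.

\section{From Factoring To NP-Completeness}\label{sec:np}

Our reductions start from the following problem.
\begin{quote}
\QC: Given integers $0\le a<b$ and $1\le c<b$, decide if there is an integer
$s$ with $|s|\le c$ and $s^2\equiv a\pmod b$.
\end{quote}
It is NP-complete (\citealp{MA}; see also problem AN1 of \citealp{GJ}), and the
appendix contains a full proof of its hardness. Given an instance, put
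\[
N=b^7,\qquad R=\frac{N(N^2-a)}{b},\qquad Y(s)=\frac{N^2-Ns+s^2-a}{b}.
\]
Then $R$ is an integer with $0<R\le b^{20}$. Since
$N^3+s^3=(N+s)(N^2-Ns+s^2)$, we have
\begin{equation}\label{eq:cubes}
(N+s)\,Y(s)=R+\frac{s(s^2-a)}{b}.
\end{equation}
So $R/(N+s)$ is very close to $Y(s)$, and $Y(s)$ is an integer exactly when
$s^2\equiv a\pmod b$. Approximating a hyperbola locally by a polynomial is a
familiar device in lattice point counting; here we get to choose the
polynomial.

\begin{lemma}\label{lem:key}
Let $s$ be an integer with $|s|<b$, and let $x=N+s$.
\begin{itemize}
\item[{\rm (a)}] If $s^2\equiv a\pmod b$, then $y=Y(s)$ is an integer,
$y\ge b^{11}$, and $|xy-R|\le b^2$.
\item[{\rm (b)}] If $s^2\not\equiv a\pmod b$, then $|xy-R|>b^5$ for every
integer $y$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|s^2-a|<b^2$, so \eqref{eq:cubes} gives $|xY(s)-R|\le b^2$. Moreover,
$Y(s)\ge b^{13}-b^7-1\ge b^{11}$. This proves (a). In case (b), $Y(s)$ is at
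distance at least $1/b$ from every integer $y$, and hence
$|xy-R|\ge x/b-b^2>b^6-1-b^2>b^5$.
\end{proof}

\subsection{The Reduction}

It remains to keep $\gcd(q_1,q_2)$ within $c$ of $N$, and $q_2$ close to $R$.
For the first task we balance the joint cost against the holding cost of
item~1, as \citet{ST20} do. For the second we give item~2 a moderate weight.

\begin{lemma}\label{lem:per}
Let $K_0=N^2-c^2-2$, $K_1=H_1=1$, $K_2=NR^2$, $H_2=N$, and $z=2N+2NR$. Then
$\Per$ has a solution of cost at most $z$ if and only if $(a,b,c)$ is a
yes-instance of \QC.
\end{lemma}

\begin{proof}
For any $q_1,q_2$, let $x=\gcd(q_1,q_2)$ and $s=x-N$. From
$q_1+1/q_1\ge x+1/x$ and \eqref{eq:square} we obtain
\begin{equation}\label{eq:per}
\Per(q_1,q_2)-z\;\ge\;\frac{s^2-c^2-1}{x}+N\,\frac{(q_2-R)^2}{q_2},
\end{equation}
with equality if $q_1=x$.

\paragraph{From a square root to a plan.}
Suppose $|s|\le c$ and $s^2\equiv a\pmod b$. Take $q_1=x=N+s$ and $q_2=xY(s)$.
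The first term on the right of \eqref{eq:per} is at most $-1/x$. By
Lemma~\ref{lem:key}(a), the second is at most $b^7b^4/(xb^{11})=1/x$. So the
cost is at most $z$.

\paragraph{From a plan to a square root.}
Suppose the cost is at most $z$. Then \eqref{eq:per} gives $s^2\le c^2+1$, so
that $|s|\le c$ and $x\ge b^6$. It also gives
\[
\frac{(q_2-R)^2}{q_2}\le\frac{c^2+1}{Nx}\le b^{-11}.
\]
If $q_2>2R$, the left side would exceed $q_2/4>1/2$. Hence
$q_2\le2R\le b^{21}$, and therefore $|q_2-R|\le b^5$. As $q_2$ is a multiple of
$x$, Lemma~\ref{lem:key}(b) shows that $s^2\equiv a\pmod b$.
\end{proof}

The five coefficients and the threshold are positive integers of $O(\log b)$
bits, given by explicit polynomials in $a,b,c$. This completes the proof of
Theorem~\ref{thm:per}.

\subsection{An Extension To The Aperiodic Model}

This subsection is not needed for Theorems~\ref{thm:factor} and~\ref{thm:per}.
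The idea is to steer the periods toward $q_1=(x+1)y$ and $q_2=xy$, so that $x$
is now a cofactor of the greatest common divisor. In addition to $N$ and $R$,
put
\[
T=b^6,\qquad D=NT=b^{13},\qquad Q=R+D,\qquad W=NT^2c^2 .
\]
Note that $R=ND-aT$, that $Y(s)=D-Ts+(s^2-a)/b$, and that
$b^{19}\le W\le b^{21}$.

\begin{lemma}\label{lem:aper}
Suppose that $3c<b$ and that $b$ exceeds a suitable absolute constant. Let
$K_0=5W$, $K_1=Q^2$, $H_1=1$, $K_2=NR^2$, $H_2=N$, and $z=2Q+2NR-3W/(NR)$. If
$s^2\equiv a\pmod b$ has a solution with $|s|\le c$, then $\Aper$ has a
solution of cost at most $z$. If $\Aper$ has a solution of cost at most $z$,
then the congruence has a solution with $|s|\le3c$.
\end{lemma}

\begin{proof}
The symbols $o(\cdot)$, $O(\cdot)$, and $\sim$ refer to $b\to\infty$, uniformly
in all other quantities. Since $Q\sim R\sim b^{20}$, we have $K_0\le K_1,K_2$.
Write $q_1=uy$ and $q_2=xy$ with $y=\gcd(q_1,q_2)$, and let
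$\ell=\lcm(q_1,q_2)=xq_1=uq_2$. Using \eqref{eq:square} and multiplying by
$\ell$, we see that the cost is at most $z$ if and only if
\begin{equation}\label{eq:aper}
x\,(q_1-Q)^2+uN\,(q_2-R)^2+3W\,\frac{\ell}{NR}\;\le\;5W .
\end{equation}

\paragraph{From a square root to a plan.}
Given a solution $s$ with $|s|\le c$, take $x=N+s$, $u=x+1$, and $y=Y(s)$. Then
$|q_2-R|\le b^2$ by Lemma~\ref{lem:key}(a), and
$|q_1-Q|=|(q_2-R)+(y-D)|\le(1+o(1))Tc$. The three terms on the left of
\eqref{eq:aper} are at most $(1+o(1))W$, $O(b^{18})=o(W)$, and $(3+o(1))W$,
respectively. So \eqref{eq:aper} holds.

\paragraph{From a plan to a square root.}
Suppose \eqref{eq:aper} holds; then each of its three terms is at most $5W$.
The first two show that $|q_1-Q|$ and $|q_2-R|$ are at most $\sqrt{5W}=o(D)$.
Hence $q_1\sim q_2\sim R\sim ND$ and $q_1-q_2\sim D$. The third gives
$\ell\le5NR/3$, so
\[
y=q_1q_2/\ell\ge(3/5-o(1))\,D>(q_1-q_2)/2 .
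\]
As $y$ divides $q_1-q_2>0$, it follows that $y=q_1-q_2\sim D$, and thus
$u\sim x\sim N$. The first two terms now yield the sharper bounds
\[
|q_1-Q|\le(\sqrt5+o(1))\,Tc,\qquad |q_2-R|=O(Tc/\sqrt N)=o(b^5).
\]
Therefore $|y-D|=|(q_1-Q)-(q_2-R)|\le(\sqrt5+o(1))Tc$. For $s=x-N$ we have
\[
sy=(q_2-R)-aT-N(y-D),
\]
in which the first two terms on the right are $o(D)$. Dividing by
$y\sim D=NT$ gives $|s|\le(\sqrt5+o(1))c\le3c<b$. Since $|xy-R|\le b^5$,
Lemma~\ref{lem:key}(b) shows that $s^2\equiv a\pmod b$.
\end{proof}

We apply Lemma~\ref{lem:aper} to the instances of Proposition~\ref{prop:MA}
below, for which the bounds $c$ and $3c$ give the same answer. Instances with
$b$ below the absolute constant are decided by enumeration. This proves
Theorem~\ref{thm:aper}.

\section{Concluding Remarks}\label{sec:end}

Unless $\mathrm{P}=\mathrm{NP}$, neither two-item model has an exact
polynomial-time algorithm. The hardness is necessarily of the weak kind, since
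$q_i\le z/H_i$ and enumeration runs in pseudo-polynomial time.

The simplification comes from using both periods. Once $q_2$ is fixed, the
problem is about the exact divisors of one integer, and a reduction has to
control how that integer factors. With $q_2$ in a window, identity
\eqref{eq:cubes} describes all relevant solutions, and no factorization needs
to be known. In particular, we bypass the divisor-in-an-interval problem and
make no claim about its deterministic NP-hardness. The same change of viewpoint
may be useful for other periodic problems whose costs involve a greatest common
divisor or a least common multiple.

\appendix
\section*{Appendix: \QC\ Is NP-Hard}

The construction below is that of \citet{MA}, streamlined to start from
\textsc{Partition} \citep{Karp}: given positive integers $w_1,\dots,w_n$,
decide if $\sum_i\varepsilon_iw_i=0$ for some $\varepsilon\in\{-1,1\}^n$.

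\begin{proposition}\label{prop:MA}
From $w_1,\dots,w_n$ one can compute, in deterministic polynomial time,
integers $0\le a<b$ and $1\le c<b/3$ with the following properties. For a
yes-instance, $s^2\equiv a\pmod b$ has a solution with $|s|\le c$. For a
no-instance, it has no solution with $|s|\le3c$.
\end{proposition}

\begin{proof}
Let $m$ be the least power of two exceeding $\sum_iw_i$. Let $P_i$ be the least
power of the $i$th odd prime $p_i$ exceeding $8nm$, and let $b=P_1\cdots P_n$.
As $b$ is odd, the congruence $t\,b/P_i\equiv w_i\pmod m$ has two solutions
$t\in\{1,\dots,2m\}$. They differ by $m$, so one of them, $t_i$, is not
divisible by $p_i$. Put $\theta_i=t_ib/P_i<b/(4n)$ and
$\theta(\varepsilon)=\sum_i\varepsilon_i\theta_i$. Then
\[
|\theta(\varepsilon)|<b/4,\qquad
\theta(\varepsilon)\equiv\varepsilon_i\theta_i\pmod{P_i},\qquad
\theta(\varepsilon)\equiv\textstyle\sum_i\varepsilon_iw_i\pmod m .
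\]
Set $c=\lfloor b/(4m)\rfloor$, and define $a\in[0,b)$ by
$m^2a\equiv(\sum_i\theta_i)^2\pmod b$. All of this takes polynomial time,
because $p_n=O(n\log n)$ by Chebyshev's bound and $P_i\le8nmp_i$.

Now $s^2\equiv a\pmod b$ holds if and only if $P_i$ divides
$(ms-\theta_i)(ms+\theta_i)$ for every $i$. The prime $p_i$ cannot divide both
factors, since it does not divide $2\theta_i$. So the condition is that
$ms\equiv\pm\theta_i\pmod{P_i}$ for every $i$ or, equivalently, that
$ms\equiv\theta(\varepsilon)\pmod b$ for some $\varepsilon$.

If $\sum_i\varepsilon_iw_i=0$, then $s=\theta(\varepsilon)/m$ is an integer
solution with $|s|\le c$. Conversely, a solution with $|s|\le3c$ has
$|ms-\theta(\varepsilon)|<b$, and hence $ms=\theta(\varepsilon)$. Then $m$
divides $\sum_i\varepsilon_iw_i$, whose absolute value is less than $m$, so
this sum is zero.
\end{proof}

\end{document}
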